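\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}

\title{AdS$_7$ Black-Hole Dominance in 5D $\mathcal N=2$ Yang--Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $S^5$ partition function of 5D maximally supersymmetric Yang--Mills theory, continued to complex coupling, is dominated by a single residue, which reproduces the action of the AdS$_7$ black hole with two charges and three rotations. Bullimore and Mouland recently identified this residue. Their conjectures for the asymptotics of the (2,0) index assume that the contour picks it up and that it dominates. We prove both properties at fixed instanton number in two regimes. The first is large $N$ without a Cardy-like limit, in an explicit open region of chemical potentials, with error $O(e^{-cN})$. The second is the Cardy-like limit $\omega_k\sim\varepsilon\to0$ at any finite $N$, with error $O(e^{-c/\varepsilon^2})$. In part of the second regime we also prove that the instanton series converges, and so obtain the conjectured Cardy formula for the complete $S^5$ partition function.
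\end{abstract}

\tableofcontents

\section{Introduction and Summary}

Holography predicts that the superconformal index of the 6D (2,0) theory \cite{BBMR} grows like $e^{N^3}$ at suitable complex chemical potentials. The expected exponent was extracted from the entropy of supersymmetric AdS$_7$ black holes in \cite{HHZ}, and is now known to be the on-shell action of the general solution with two charges and three rotations \cite{BDHM}. On the boundary, anomaly arguments give the same function in a Cardy-like limit, together with finite-$N$ corrections \cite{CKKN,Nahmgoong,OT}; see also \cite{CDMMS}. A more direct route starts from the proposal \cite{KK,LV,KKK}
\begin{equation}\label{proposal}
\ZZ_N \ = \ e^{-E_N}\,\II_N\;.
\end{equation}
Here $\II_N$ is the index of $N$ M5-branes, $E_N$ is their supersymmetric Casimir energy and $\ZZ_N$ is the $S^5$ partition function of 5D maximally supersymmetric Yang--Mills theory (MSYM). K\'antor, Papageorgakis and Richmond \cite{KPR}, following \cite{CCMM}, took this route. They matched the Casimir-energy saddle of the zero-instanton matrix model to the black-hole action. Their calculation is for equal charges and equal rotations, at leading order in both large $N$ and the Cardy-like limit.

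The subject has moved quickly in recent weeks. A closed formula for $\II_N$ was proposed in \cite{BM,BMI} and independently in \cite{Okazaki}. Bullimore and Mouland \cite{BM} also singled out a pole of the $S^5$ integrand whose residue contains the black-hole action. This led them to conjecture that
\begin{equation}\label{conj}
\log\frac{\II_N}{\II_1} \ = \ \alpha(N^3-1)+\beta(N-1)-\tfrac12\log N+
\begin{cases}
\gamma+O(e^{-cN})\;, & N\to\infty\;,\\
O(e^{-c/\varepsilon})\;, & \omega_k\sim\varepsilon\to0\;,
\end{cases}
\end{equation}
with explicit $\alpha,\beta,\gamma$ that we recall below. These are Conjectures 5 and 6 of \cite{BM}, where they are tested numerically. Apart from \eqref{proposal}, they rest on two assumptions: that the pole lies within the contour, and that its residue dominates everything else.

In this note we prove these two statements about the $S^5$ integral in the following cases.
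\begin{itemize}
\item[$\diamond$] \emph{Large $N$ at fixed chemical potentials} (Theorem 1). The residue dominates up to $O(e^{-cN})$ in an explicit open region. This holds in the zero-instanton sector and in every instanton sector whose poles stay clear of the contour. For generic real squashing that means all sectors.
\item[$\diamond$] \emph{The Cardy-like limit at any $N$} (Theorem 2). The residue dominates every instanton sector up to $O(e^{-c/\varepsilon^2})$, for generic directions in the whole range conjectured in \cite{BM}. In the zero-instanton sector no genericity is needed, so the matrix model of \cite{KPR} is included.
\item[$\diamond$] \emph{The sum over all instantons} (Theorem 3). For almost every real squashing, and hypermultiplet mass below an $N$-dependent bound, the instanton series converges on the contour. The second line of \eqref{conj} then holds for the complete $S^5$ partition function.
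\end{itemize}
The location and value of the residue are due to \cite{BM}, and we rederive them only to fix conventions. What is new is the control of the remaining $(N-1)$-dimensional integral. We do not prove \eqref{proposal}, and outside the range of Theorem 3 we do not sum over instanton sectors.

Sec.~\ref{bulk} recalls the gravitational prediction and describes our region of chemical potentials. Sec.~\ref{boundary} contains the evaluation of the partition function, and Sec.~\ref{implications} discusses its scope. Two appendices supply the estimates for triple-sine functions and for instantons.

\section{AdS$_7$ Black Holes with General Charges and Rotations}\label{bulk}

\subsection{The Entropy Function}

We use the conventions of \cite{BM}. The index is a trace over BPS states,
\begin{equation}\label{index}
\II_N={\rm Tr}\,e^{-\sum_k\omega_kJ_k-\Delta_1R_1-\Delta_2R_2}\;,\qquad \Delta_1+\Delta_2-s_1=2\pi i\;,
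\end{equation}
where $s_1,s_2,s_3$ are the elementary symmetric polynomials in $\omega_1,\omega_2,\omega_3$. The first two coefficients in \eqref{conj} are
\begin{equation}\label{alphabeta}
\alpha=-\frac{\Delta_1^2\Delta_2^2}{24s_3}\;,\qquad
\beta=\frac{\Delta_1\Delta_2(s_2+2\pi i s_1)-2\pi i(\Delta_1+\Delta_2)s_2-s_1s_3}{24s_3}\;.
\end{equation}
The supersymmetric black hole has on-shell action $-\alpha N^3$. Its entropy $S$ is the extremum of $\alpha N^3+\sum_k\omega_kJ_k+\Delta_1R_1+\Delta_2R_2$ under the constraint in \eqref{index} \cite{HHZ,BDHM}. The Casimir energy \cite{BBK} is given by the same expressions with $2\pi i$ replaced by zero:
\begin{equation}\label{casimir}
E_N=\alpha_0N^3+\beta_0N\;,\qquad \alpha_0=-\frac{\Delta_1^2\Delta_0^2}{24s_3}\;,\qquad
\beta_0=\frac{\Delta_1\Delta_0s_2-s_1s_3}{24s_3}\;,
\end{equation}
where $\Delta_0\equiv s_1-\Delta_1=\Delta_2-2\pi i$.

\subsection{The Black-Hole Region}\label{region}

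Throughout we assume
\begin{equation}\label{domain}
\re\omega_k>0\;,\qquad \Delta_1\in U\equiv\{z:\ \im(z/\omega_k)>0\ \text{ for } k=1,2,3\}\;.
\end{equation}
The set $U$ is an open convex cone. Let $\kappa=2\pi i\Delta_1\Delta_2/s_3$. We define $\mathcal B$ to be the open subset of \eqref{domain} on which
\begin{equation}\label{B}
\text{(i)}\ \ \re\alpha>0\;,\qquad
\text{(ii)}\ \ \re(\kappa\omega_k)>0\ \text{ for all }k\;,\qquad
\text{(iii)}\ \ \Big|\re\frac{\alpha\Delta_0}{\Delta_2}\Big|<\re\alpha\;.
\end{equation}
Two families of points will be of interest. Below, $(k,l,m)$ is always a permutation of $(1,2,3)$.

{\bf Cardy-like directions:} Let $\varepsilon\to0^+$ with
\begin{equation}\label{cardy}
\omega_k=\varepsilon\hat\omega_k\;,\quad \re\hat\omega_k>0\;,\quad \sum_k\arg\hat\omega_k<-\frac\pi2\;,\quad
\Delta_1=i\vartheta+O(\varepsilon)\;,\quad 0<\vartheta\le\pi\;.
\end{equation}
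These are the directions considered in \cite{BM}. That reference allows $0<\vartheta<2\pi$, but both sides of \eqref{conj} are symmetric under $\Delta_1\leftrightarrow\Delta_2$, so we may label the two potentials such that $\vartheta\le\pi$. In this limit $\Delta_1\Delta_2\to-\vartheta(2\pi-\vartheta)$, while $\re(1/s_3)<0$ and $\arg(\omega_l\omega_m)\in(-\pi,0)$. Hence
\begin{equation}\label{scales}
\re\alpha\asymp\varepsilon^{-3}\;,\qquad \re(\kappa\omega_k)\asymp\varepsilon^{-2}\;,\qquad
\frac{\Delta_0}{\Delta_2}=-\frac{\vartheta}{2\pi-\vartheta}+O(\varepsilon)\;,
\end{equation}
where $\asymp$ means equality up to positive factors bounded above and below. For small $\varepsilon$, conditions (i) and (ii) always hold, and (iii) holds if $\vartheta<\pi$.

{\bf Large BPS black holes:} Put $F=\alpha N^3$. Since $F$ is homogeneous of degree one, the extremisation equations read
\begin{equation}
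\Delta_{1,2}=-\frac{2F}{R_{1,2}+iS/2\pi}\;,\qquad \omega_k=\frac{F}{J_k-iS/2\pi}\;.
\end{equation}
For real charges and entropy, (iii) therefore says that $0<S<4\re F$. Now scale the positive charges as $R_{1,2}\sim L^3$ and $J_k\sim L^4$, with $S\sim L^3$ and $L\to\infty$. Inserting the above in \eqref{alphabeta} shows that $(R_1+iS/2\pi)^2(R_2+iS/2\pi)^2$ is negative at leading order. Together with the constraint in \eqref{index}, this gives
\begin{equation}
S\simeq2\pi\sqrt{R_1R_2}\;,\qquad F\simeq\frac S2\,\frac{R_1+R_2}{R_1+R_2+2i\sqrt{R_1R_2}}\;,\qquad
\kappa\omega_k\simeq\frac{16\pi^2J_lJ_m}{S(R_1+R_2)}\;.
\end{equation}
Then \eqref{domain}, (i) and (ii) hold, and (iii) reduces to $(R_1-R_2)^2>0$. Thus $\mathcal B$ contains all sufficiently large black holes of this family with a fixed ratio $R_1/R_2\neq1$. For them $\re\Delta_1$ and $\re\Delta_2$ have opposite signs, so the comparison with the boundary is by analytic continuation.

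\section{The $S^5$ Partition Function at Complex Coupling}\label{boundary}

\subsection{The Integrand}

We absorb the radius of the thermal circle in the $\omega_k$, whose ratios are then the squashing parameters and whose common scale is proportional to $g_{\rm YM}^2$. The hypermultiplet mass is $\Delta_1$. With $\sigma_{ij}=i(\lambda_i-\lambda_j)$, localisation of the $U(N)$ theory gives \cite{LV,KKK,Imamura,KL}
\begin{equation}\label{Z}
\ZZ_N=\frac{e^{Nb}}{N!}\int_{\mathbb R^N}\prod_{i=1}^N\frac{S_3'(0)\,\dd\lambda_i}{2\pi S_3(\Delta_1)}\;
e^{-\frac{2\pi^2}{s_3}\sum_i\lambda_i^2}\prod_{i\ne j}\frac{S_3(\sigma_{ij})}{S_3(\Delta_1+\sigma_{ij})}\prod_{k=1}^3Z^{(k)}_N(\sigma)
\end{equation}
for $\omega_k>0$ and $0<\re\Delta_1<s_1$. Here $S_3$ is the triple-sine function with periods $\omega_k$. The constant
\begin{equation}
b=\frac{\pi^2}{6}\,\frac{s_2-\Delta_1\Delta_0}{s_3}
\end{equation}
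is a field-independent term in the action, proportional to $1/g_{\rm YM}^2$. We take one copy per eigenvalue and fix its value from the abelian theory: it is the leading term of $\log\II_1$ when $\omega_k$ and $\Delta_1$ are scaled to zero together.

The $k$-th instanton factor depends on the variables
\begin{equation}\label{dual}
p_1=e^{2\pi i\omega_l/\omega_k}\;,\quad p_2=e^{2\pi i\omega_m/\omega_k}\;,\quad x=e^{2\pi i\Delta_1/\omega_k}\;,\quad Q=e^{-4\pi^2/\omega_k}\;,
\end{equation}
on which we restore the label $k$ when needed. It is a sum over $N$-tuples of Young diagrams \cite{Nekrasov,NY,KL},
\begin{gather}
Z^{(k)}_N=\sum_{Y}Q^{|Y|}\prod_{i,j=1}^N\prod_{\square\in Y_i}\varphi\Big(e^{2\pi i\sigma_{ij}/\omega_k}\,p_1^{-L_{Y_j}(\square)}p_2^{A_{Y_i}(\square)+1}\Big)\;,\label{inst}\\
\varphi(X)=1+\frac{(1-x)(p_1p_2-x)}{x(1-X)(1-p_1p_2/X)}\;,\label{phi}
\end{gather}
where $A$ and $L$ are arm and leg lengths. We remove the centre of mass and expand in the instanton numbers $\nu=(\nu_1,\nu_2,\nu_3)$:
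\begin{equation}
\prod_k\frac{Z^{(k)}_N(\sigma)}{Z^{(k)}_1}=\sum_\nu Q^\nu\,W_\nu(\sigma)\;,\qquad Q^\nu\equiv\prod_kQ_k^{\nu_k}\;,\qquad W_0=1\;.
\end{equation}
The denominators of $W_\nu$ that involve $p_1$ or $p_2$ can vanish only if some $\sigma_{ij}$, possibly with $i=j$, lies in
\begin{equation}\label{instpoles}
\NN_\nu=\bigcup_k\big\{n_k\omega_k+n_l\omega_l+n_m\omega_m:\ n\in\mathbb Z^3,\ \ 0<\max(|n_l|,|n_m|)\le\nu_k\big\}\;.
\end{equation}
The other poles cancel in the sum over diagrams (App.~\ref{AppB}). Note that $\NN_0$ is empty.

The quantity we will evaluate is
\begin{equation}
\JJ_N\equiv e^{E_N-E_1}\,\ZZ_N/\ZZ_1\;,
\end{equation}
which equals $\II_N/\II_1$ if \eqref{proposal} holds. To put it in a convenient form, write $S_3=e^{-\pi iB/6}H$, where $B$ is the cubic polynomial \eqref{Bpoly}. The function $H$ is entire. Its zeros are at $-\Lambda$ and $s_1+\Lambda$, with $\Lambda=\sum_k\mathbb Z_{\ge0}\,\omega_k$, and it tends to $1$ exponentially fast inside $U$ (App.~\ref{AppA}). By $S_3(z)=S_3(s_1-z)$ and \eqref{id1}, each pair of eigenvalues contributes
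\begin{equation}\label{g}
\frac{S_3(\sigma)S_3(-\sigma)}{S_3(\Delta_1+\sigma)S_3(\Delta_1-\sigma)}=e^{-\pi i\Delta_1\Delta_0\sigma/s_3}\,g(\sigma)\;,\qquad
g(\sigma)=\frac{H(\sigma)H(\sigma+s_1)}{H(\sigma+\Delta_1)H(\sigma+\Delta_0)}\;.
\end{equation}

We order the eigenvalues, which cancels the $N!$, and integrate out their mean, which gives $N^{-1/2}$ relative to $N=1$. The remaining variables are the \emph{links} $z_a=\sigma_{a,a+1}$, $1\le a<N$. For $i<j$ the difference $\sigma_{ij}=z_i+\dots+z_{j-1}$ is a sum of consecutive links. The Gaussian involves the inverse Cartan matrix $G_{aa'}=\min(a,a')\,(N-\max(a,a'))/N$, for which
\begin{equation}\label{G}
G_{aa'}>0\;,\qquad \sum_{a'}G_{aa'}=\rho_a\equiv\frac{a(N-a)}2\;,\qquad G(1,1)=\frac{N^3-N}{12}\;,\qquad G\ge\frac14\;.
\end{equation}
Here $G(\cdot,\cdot)$ is the associated bilinear form and $1$ is the vector with unit entries. The last bound holds because the eigenvalues of the Cartan matrix are below $4$. Since $\sum_{i<j}\sigma_{ij}=2G(1,z)$, completing the square gives
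\begin{gather}
\frac{2\pi^2G(z,z)-2\pi i\Delta_1\Delta_0G(1,z)}{s_3}=12\alpha\,G(\xi,\xi)-\alpha_0(N^3-N)\;,\label{square}\\
\xi_a=\xi(z_a)\;,\qquad \xi(z)\equiv1+\frac{2\pi i(z-\Delta_1)}{\Delta_1\Delta_2}\;.
\end{gather}
Let $h=-H'(s_1)=e^{\pi iB(s_1)/6}S_3'(0)$. The constants combine through the identity \eqref{id2}, and we obtain without approximation
\begin{gather}
\JJ_N=N^{-1/2}\,e^{\alpha(N^3-1)+\beta(N-1)}\sum_\nu Q^\nu X_\nu\;,\label{J}\\
X_\nu=H(\Delta_1)^{1-N}\int_{C^{N-1}}\prod_a\frac{h\,\dd z_a}{2\pi i}\;e^{12\alpha[G(\xi,\xi)-G(1,1)]}\prod_{i<j}g(\sigma_{ij})\;W_\nu(\sigma)\;,\label{X}
\end{gather}
with $C=i\mathbb R_+$. Until Sec.~\ref{sum}, the sum in \eqref{J} is a formal series.

\subsection{The Contour}\label{contour}

We now continue \eqref{X} to the domain \eqref{domain}. One elementary fact is used repeatedly: \emph{no non-negative combination of the $\omega_k$ lies in $U$ or $-U$}. To see this, divide by the $\omega_k$ of largest or smallest argument. It follows that $H$ has no zeros in $U$, and that the only poles of $g$ in $U\cup\{0\}$ are among
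\begin{equation}\label{poles}
\Delta_1+\Lambda\qquad\text{and}\qquad\Delta_1-s_1-\Lambda\;.
\end{equation}
The original contour passes between these two families, and we keep it that way by taking
\begin{equation}\label{C}
C=[0,z_-]\cup(z_-+v\,\mathbb R_+)\;,\qquad z_-=\Delta_1-\eta s_1\;.
\end{equation}
Here $0<\eta<1$ is such that $z_-\in U$, and $v\in U$ obeys $\re(v^2/s_3)<0$, so that the Gaussian decays.

Any sum of points of $C$ lies in $U\cup\{0\}$ and has the form $tz_-+t'v$, with $t'>0$ only if $t\ge1$. It therefore differs from $z_-$ by an element of $\pm U\cup\{0\}$. Each pole \eqref{poles} differs from $z_-$ by plus or minus a positive combination of the $\omega_k$. So no $\sigma_{ij}$ meets a pole of $g$.

For $\re\omega_k>0$ the allowed directions $v$ form a single non-empty arc, the part of $U$ with $|2\arg v-\pi-\sum_k\arg\omega_k|<\pi/2$. The boundary of $C^{N-1}$ lies in the complex hyperplanes $z_a=0$, so by Cauchy's theorem $X_0$ is independent of $\eta$ and $v$, and is holomorphic on \eqref{domain}. For real $\omega_k$ and $0<\re\Delta_1<s_1$, the choice $\eta=\re\Delta_1/s_1$, $v=i$ returns $i\mathbb R_+$. Hence \eqref{C} gives the analytic continuation of $X_0$.

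Call the $\omega_k$ \emph{aligned} if they share a common phase and are linearly independent over $\mathbb Q$. This describes generic real squashing at complex coupling. In that case $\NN_\nu$ lies on the line $\omega_1\mathbb R$ and misses the origin, so the same conclusion holds for every $X_\nu$. For $\nu\ne0$ and unequal phases we take \eqref{C}, with small $\eta$ and the $v$ chosen next, as the definition of $X_\nu$.

\subsection{Isolating the Black-Hole Residue}\label{cells}

Assume conditions (i) and (ii) of \eqref{B}, and choose $v=i/\kappa$. This lies in $U$ by (ii), and $v^2/s_3=-1/(96\pi^2\alpha)$ has negative real part by (i). Fix a closed convex cone $V\subset U\cup\{0\}$ with $\Delta_1$ and $v$ in its interior, and take $\eta$ small. In this subsection we suppose that
\begin{equation}\label{clear}
\NN_\nu\ \text{ is at positive distance from }\ [0,z_-]\cup(\tfrac12\Delta_1+V)\;.
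\end{equation}

We would like to push each link across the pole at $\Delta_1$. Doing so for all links at once would also cross poles at which a sum of several links equals $\Delta_1$. We avoid these by cutting $C$ at $\frac23z_-$ into a \emph{short} part $[0,\frac23z_-]$ and a \emph{long} part $C_{-\eta}$, where
\begin{equation}
C_\tau=[\tfrac23z_-,\,\Delta_1+\tau s_1]\cup(\Delta_1+\tau s_1+v\,\mathbb R_+)\;,\qquad|\tau|\le\eta\;.
\end{equation}
For small $\eta$, each $C_\tau$ lies in $\frac23z_-+V\subset\frac12\Delta_1+V$, and also in $\Delta_1+\tau s_1+(V\cup-V)$. The non-zero points of $\pm\Lambda$ are at positive distance from $V\cup-V$. Thus the only pole of $g$ swept by the $C_\tau$ is the simple pole at $\Delta_1$, which $C_{-\eta}-C_\eta$ encircles once clockwise.

The cut splits \eqref{X} into $2^{N-1}$ terms. In each term, consider a long link with no short neighbour. Any longer $\sigma_{ij}$ containing it contains a second long link, so it lies in $\frac43z_-+V\subset z_-+V$, where $g$ has no poles. We can therefore move these links, one after another, from $C_{-\eta}$ to $C_\eta$. Each move picks up a single residue, in which
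\begin{equation}
\int\frac{h\,\dd z_a}{2\pi i}\,g(z_a)\ \longrightarrow\ g_1\equiv\frac{H(\Delta_1)H(\Delta_1+s_1)}{H(2\Delta_1)}\;,\qquad z_a=\Delta_1\;.
\end{equation}
This expresses $X_\nu$ as a finite sum of \emph{cells}. In a cell, each link is of one of four types:
\begin{itemize}
\item[(S)] integrated over the short segment;
\item[(L)] integrated over $C_{-\eta}$, and adjacent to a link of type S;
\item[(D)] integrated over the displaced contour $C_\eta$;
\item[(R)] frozen at $\Delta_1$ by a residue.
\end{itemize}
On every cell, each $\sigma_{ij}$ with $i<j$ that is not a single R link lies in the pole-free set
\begin{equation}
\Omega=[0,z_-]\cup(z_-+V)\cup C_\eta\;.
\end{equation}

{\bf The residue:} Exactly one cell has all its links of type R. It is the point $\sigma^*_{ij}=(j-i)\Delta_1$. Put $g_d=g(d\Delta_1)$ for $d\ge2$. None of the $g_d$ vanishes, and their product telescopes. This cell equals $\PP_NW_\nu(\sigma^*)$, with
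\begin{equation}\label{P}
\PP_N=H(\Delta_1)^{1-N}\prod_{d=1}^{N-1}g_d^{\,N-d}=\prod_{d=1}^{N-1}\frac{H(d\Delta_1+s_1)}{H((d+1)\Delta_1)}\;.
\end{equation}
Inserted in \eqref{J} and expanded with \eqref{Hseries}, this is the black-hole residue of \cite[Eq.~(22)]{BM}. We have shown that it occurs with coefficient one.

{\bf The Gaussian on the other cells:} Introduce real affine coordinates $(u,w)$ on the $z$-plane by $\xi=u+iw\bar\alpha/|\alpha|$. Then $\re(\alpha\xi\xi')=(uu'-ww')\re\alpha$ for any two points. Using $u_au_{a'}\le\frac12(u_a^2+u_{a'}^2)$ and \eqref{G}, we find
\begin{equation}\label{key}
\re\Big(12\alpha\big[G(\xi,\xi)-G(1,1)\big]\Big)\ \le\ 12\re\alpha\sum_a\Big[\rho_a(u_a^2-1)-\tfrac14w_a^2\Big]\;.
\end{equation}
The links have decoupled in this bound. Explicitly, $u(z)=1-\re[\kappa(z-\Delta_1)]/(24\re\alpha)$, so that
\begin{equation}\label{u}
u(0)=\frac{\re(\alpha\Delta_0/\Delta_2)}{\re\alpha}\;,\qquad u(\Delta_1+\tau s_1)=1-\tau\delta\;,\qquad\delta\equiv\frac{\re(\kappa s_1)}{24\re\alpha}>0\;.
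\end{equation}
Our choice of $v$ makes $u$ constant along the infinite tails, where the $w_a^2$ term ensures convergence. On the finite segments $u$ interpolates linearly between its endpoint values. Links of type R have $(u,w)=(1,0)$ and drop out of \eqref{key}.

\subsection{Large $N$ without a Cardy-like Limit}\label{largeN}

{\bf Theorem 1.} \emph{Fix a point of $\mathcal B$ and instanton numbers $\nu$. Suppose that $\NN_\nu$ does not meet $[0,\Delta_1]\cup(\frac12\Delta_1+\Delta_1\mathbb R_++v\,\mathbb R_+)$, where $\mathbb R_+=[0,\infty)$. Then there is $c>0$ such that, as $N\to\infty$,}
\begin{equation}\label{thm1}
X_\nu=\PP_N\big[W_\nu(\sigma^*)+O(e^{-cN})\big]\;.
\end{equation}
The condition on $\NN_\nu$ is empty for $\nu=0$, and holds for all $\nu$ when the $\omega_k$ are aligned.

\medskip\noindent\emph{Proof.} We write $K,c$ for positive constants that are independent of $N$ and of the cell, and may change from line to line. The set $\NN_\nu$ is a finite union of arithmetic progressions in the directions $\omega_k$, so only finitely many of its points come near a closed subcone of $U$. Hence \eqref{clear} holds once $V$ is close to the cone spanned by $\Delta_1,v$ and $\eta$ is small.

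Take a cell whose set $A$ of non-R links has $M\ge1$ elements. We compare it with $\PP_N$ factor by factor.

{\bf Gaussian:} Condition (iii) says that $|u(0)|<1$. By \eqref{u}, S links have $u^2\le1-c_0$, with $c_0>0$ independent of small $\eta$. L links have $|u|\le1+\eta\delta$, and we fix $\eta$ so small that $u^2-1\le c_0/8$ on them. D links then have $u^2\le1-c_1$ for some $c_1>0$. Every L link is adjacent to an S link and $\rho_{a\pm1}\le2\rho_a$, so $\sum_{\rm L}\rho_a\le4\sum_{\rm S}\rho_a$. Therefore
\begin{equation}
\sum_a\rho_a(u_a^2-1)\le-\frac{c_0}2\sum_{\rm S}\rho_a-c_1\sum_{\rm D}\rho_a\le-c\sum_{a\in A}\rho_a\;.
\end{equation}
Moreover $\rho_a\ge\frac N4\min(a,N-a)$, and each value of the minimum occurs at most twice. This gives $\sum_A\rho_a\ge NM^2/16$. By \eqref{key}, the modulus of the Gaussian integrates over the cell to at most $K^Me^{-cNM^2}$.

{\bf One-loop determinants:} A pair $i<j$ that spans no link of $A$ contributes the same factor as in \eqref{P}. Consider a pair that spans at least one link of $A$ and exactly $r$ links of type R. All links lie in $V$, so $|\sigma_{ij}|\ge cr$. Since $g$ is bounded on $\Omega$ and tends to $1$ exponentially,
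\begin{equation}
|g(\sigma_{ij})|\le\exp(Ke^{-cr})\;.
\end{equation}
To count such pairs, group the eigenvalues into consecutive \emph{clusters} joined by links of $A$. Their sizes are $1+e_t$, with $\sum_te_t=M$. The pair joins clusters $t$ and $t+r$ for some $t$, and at most $(r+1)M$ values of $t$ allow it to span a link of $A$. Summing $(1+e_t)(1+e_{t+r})$ over these values gives at most $(r+1)M+2M+M^2$ pairs. The product of $|g|$ over all $r$ is thus at most $e^{KM^2}$.

In \eqref{P} the same pairs contribute factors $g_d$. At most $Md$ of them have $j-i=d$, and $|g_d|^{-1}\le\exp(Ke^{-cd})$. Dividing by them costs at most $e^{KM}$.

{\bf Instantons:} App.~\ref{AppB} shows that $|W_\nu|\le N^{KM}$ on the cell.

There are at most $(3N)^M$ cells with a given $M$. The sum of all cells other than the residue, divided by $\PP_N$, is therefore bounded by
\begin{equation}
\sum_{M\ge1}\exp\big(KM^2+KM\log N-cNM^2\big)=O(e^{-cN/2})\;.
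\end{equation}
This proves \eqref{thm1}. \hfill$\blacksquare$

\medskip
The limit of the residue itself is known. The product \eqref{P} converges exponentially fast to a non-zero $\PP_\infty$. At $\sigma^*$ the non-zero terms of \eqref{inst} are labelled by plane partitions. By \cite[Prop.~3.10]{BMI}, each depends on $N$ only through a finite product over its boxes $(n_1,n_2,n_3)$,
\begin{equation}
\prod\frac{1-x^{N+1-n_3}p_1^{n_1-1}p_2^{n_2-1}}{1-x^{N-n_3}p_1^{n_1}p_2^{n_2}}=1+O(|x|^N)\;,
\end{equation}
and $|x|<1$ by \eqref{domain}. By Okounkov's theorem \cite{Okounkov}, in the form of \cite[Thm.~3.12]{BMI}, the limiting series and its perturbative prefactor combine into the graviton index
\begin{equation}
\II_\infty={\rm PE}\left[\frac{\frac{(1-p_1p_2)(1-p_1Q)(1-p_2Q)}{(1-x)(1-y)}-1+p_1p_2Q}{(1-p_1)(1-p_2)(1-Q)}\right]\;,\qquad y=\frac{p_1p_2Q}x\;,
\end{equation}
where PE is the plethystic exponential. Theorem 1 thus gives, in each instanton sector that it covers,
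\begin{equation}\label{final1}
\log\JJ_N=\alpha(N^3-1)+\beta(N-1)-\tfrac12\log N+\gamma+O(e^{-cN})\;,
\end{equation}
where $\gamma=\sum_k\log(\II_\infty/\II_1)$ is evaluated on the three sets of variables \eqref{dual}. Its zero-instanton part is $\log\PP_\infty$, which remains meaningful when some $\omega_k/\omega_l$ is real. This is the first line of \eqref{conj}.

\subsection{The Cardy-like Limit at Finite $N$}\label{finiteN}

{\bf Theorem 2.} \emph{Fix $N\ge2$ and $\nu$, and take the limit \eqref{cardy}. If $\nu\neq0$, suppose that the $\re\hat\omega_k$ are linearly independent over $\mathbb Q$. Then there is $c>0$ such that}
\begin{equation}\label{thm2}
X_\nu=\PP_NW_\nu(\sigma^*)+O(e^{-c/\varepsilon^2})\;.
\end{equation}
Condition (iii) is not assumed here, so the equal-charge value $\vartheta=\pi$ is allowed.

\medskip\noindent\emph{Proof.} Now $K,c$ are independent of $\varepsilon$. The directions of $\Delta_1$ and $v$ converge to directions inside $U$, so $V$ and $\eta$ can be fixed once and for all. In the variable $\sigma/\varepsilon$, the set $\NN_\nu$ is fixed and misses the imaginary axis. The segment $[0,z_-]$ converges locally to that axis, while $\frac12\Delta_1+V$ recedes to infinity inside $V$. Hence \eqref{clear} holds, with distance at least $c\varepsilon$.

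We first show that
\begin{equation}\label{gbound}
|g|\le K\ \text{ on }\Omega\;,\qquad |g|\le Ke^{-c/\varepsilon^3}\ \text{ on }[0,\tfrac23z_-]\;.
\end{equation}
The function $H(z)$ depends only on $z/\varepsilon$. So $H(\sigma)$, $H(\sigma+s_1)$ and $1/H(\sigma+\Delta_1)$ are uniformly bounded for $\sigma\in V$. Likewise $1/H$ is uniformly bounded on the zero-free sets $(1\pm\eta)s_1+V$ and $\pm\eta s_1+V$. This bounds the last factor, $1/H(\sigma+\Delta_0)$, on $z_-+V$ and on the tail of $C_\eta$.

On the two finite segments of $\Omega$ we have $\Delta_1-\sigma\in\pm\eta s_1+V$, and $\Delta_1-\sigma=it+O(\varepsilon)$ with $t\ge0$. The reflection formula \eqref{reflect} gives
\begin{equation}
\frac1{|H(\sigma+\Delta_0)|}=\frac{\big|e^{\pi iB(\Delta_1-\sigma)/3}\big|}{|H(\Delta_1-\sigma)|}\le K\exp\Big(\frac{\pi t^3}3\re\frac1{s_3}+K\frac{t^2}{\varepsilon^2}\Big)\;.
\end{equation}
Since $\re(1/s_3)\le-c/\varepsilon^3$, the right-hand side is bounded. On the short segment $t\ge\vartheta/3$, which completes the proof of \eqref{gbound}.

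Next, \eqref{scales} and \eqref{u} give $\delta\asymp\varepsilon$ and $-1-O(\varepsilon)\le u(0)<0$. Thus $u^2\le1+O(\varepsilon)$ on all contours, and by \eqref{key} the Gaussian is at most $e^{K/\varepsilon^2}$ times an integrable factor. By \eqref{gbound}, a cell with an S link is then $O(e^{-c/\varepsilon^3})\sup|W_\nu|$.

A cell with no S link has no L link either. Unless it is the residue, it has a D link, on which $0<u\le1-\eta\delta$. By \eqref{key} such a cell is $O(e^{-c/\varepsilon^2})\sup|W_\nu|$. The remaining factors are harmless, as $h=O(1/\varepsilon)$ while $H(\Delta_1)$ and $g_1$ tend to $1$. We have shown that
\begin{equation}\label{uniform}
|X_\nu-\PP_NW_\nu(\sigma^*)|\le Ke^{-c/\varepsilon^2}\sup|W_\nu|\;,
\end{equation}
where the supremum is over the cells and $K,c$ do not depend on $\nu$. Finally, $\sup|W_\nu|\le e^{K_\nu/\varepsilon}$ by App.~\ref{AppB}. \hfill$\blacksquare$

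\medskip
In this limit $\PP_N=1+O(e^{-c/\varepsilon})$. At $\sigma^*$, each box in \eqref{inst} carries one factor of order $1/x$, from $j=i$, and its other factors are bounded. Since $|Q/x|\le e^{-c/\varepsilon}$, we get $Q^\nu W_\nu(\sigma^*)=O(e^{-c/\varepsilon})$ for $\nu\ne0$. So the second line of \eqref{conj} holds for $\JJ_N$ truncated at any instanton number. Eq.~\eqref{thm2} says more: within each sector, the residue accounts for all corrections of order $e^{-c/\varepsilon}$.

\subsection{Summing the Instantons}\label{sum}

{\bf Theorem 3.} \emph{Fix $N\ge2$ and take the limit \eqref{cardy} with}
\begin{equation}
0<\vartheta<\frac{2\pi}N\;,\qquad \hat\omega_k=r_ke^{i\theta}\;,\qquad r_k>0\;,\qquad -\frac\pi2<\theta<-\frac\pi6\;.
\end{equation}
\emph{Suppose that $|n\cdot r|\ge c_r|n|^{-\mu}$ for some $c_r,\mu>0$ and all non-zero $n\in\mathbb Z^3$, as is true for almost every $r$. Then for small $\varepsilon$ the instanton series converges absolutely and uniformly on the contour, and}
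\begin{equation}\label{thm3}
N^{1/2}e^{-\alpha(N^3-1)-\beta(N-1)}\JJ_N=\PP_N\sum_\nu Q^\nu W_\nu(\sigma^*)+O(e^{-c/\varepsilon^2})=1+O(e^{-c/\varepsilon})\;.
\end{equation}

\noindent\emph{Proof.} The $\omega_k$ are aligned, so $\NN_\nu$ misses $V$ and \eqref{uniform} holds for all $\nu$ at once. App.~\ref{AppB} shows that
\begin{equation}\label{geometric}
|W_\nu(\sigma)|\le\prod_k\big(K|x_k|^{-N}\big)^{\nu_k}\qquad\text{whenever }\sigma_{ij}\in V\text{ for all }i<j\;,
\end{equation}
with $K$ independent of $\nu$ and $\varepsilon$. By \eqref{dual},
\begin{equation}
|Q_kx_k^{-N}|=\exp\big[-2\pi(2\pi-N\vartheta)\re(1/\omega_k)+O(1)\big]\le e^{-c/\varepsilon}\;.
\end{equation}
Hence $\sum_{\nu\ne0}|Q^\nu|\sup|W_\nu|=O(e^{-c/\varepsilon})$. We may exchange the sum with the integral, and summing \eqref{uniform} over $\nu$ gives \eqref{thm3}. \hfill$\blacksquare$

\medskip
For $N=2$ the allowed range is $0<\vartheta<\pi$, which is all of \eqref{cardy} except the endpoint.

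\section{Implications for 5D MSYM and the (2,0) Index}\label{implications}

\subsection{The Casimir Saddle and the Black-Hole Pole}

Eq.~\eqref{square} separates two effects of order $N^3$. The stationary point $\xi=0$ of the Gaussian is the saddle used in \cite{BBK,KPR}. It gives $\ZZ_N\sim e^{-E_N}$ and so no $N^3$ growth in $\JJ_N$. The black hole sits instead at $\xi=1$, where $N-1$ hypermultiplet modes become massless. For equal charges $\alpha_0$ and $\alpha$ agree at leading order in the Cardy-like limit, which is why the Casimir energy has the functional form of the black-hole action there. For unequal charges they differ already at leading order.

Hypermultiplet singularities of $S^5$ matrix models were known to cause large-$N$ phase transitions \cite{Nedelin} and Borel singularities \cite{Honda}. Our results show that at complex coupling one such singularity controls the whole integral. They also bear on the higher-derivative terms discussed in \cite{KPR}. A correction that multiplies the integrand by $e^{f(\sigma)}$, with $f$ entire, does not move the pole and changes its residue by exactly $e^{f(\sigma^*)}$. Matching the residue to gravity therefore constrains $f$ only along the line through $\sigma^*$.

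\subsection{What Remains Open}

\begin{enumerate}
\item[(a)] Our theorems concern the $S^5$ integral \eqref{Z}. Transferring them to the 6D index, or to the formula of \cite{BM,BMI,Okazaki}, requires the conjecture \eqref{proposal}.
\item[(b)] The error terms in Theorems 1 and 2 are not uniform in $\nu$. We have summed the series only under the hypotheses of Theorem 3, whose range of masses shrinks as $N$ grows.
\item[(c)] When the $\omega_k$ have unequal phases and $\nu\ne0$, the contour \eqref{C} is a prescription. Other choices could differ from it by residues at $\NN_\nu$, which we have not estimated.
\item[(d)] For $\Delta_1=\Delta_2$ near the Cardy-like limit, $\re[\alpha(1+\Delta_0/\Delta_2)]\simeq-\re(\kappa s_1)/48<0$, so condition (iii) fails. Equal charges are thus covered there by Theorem 2, with $\varepsilon\to0$ taken before $N\to\infty$ as in a Cardy-like analysis, but not by Theorem 1.
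\end{enumerate}

\appendix

\section{Properties of the Triple-Sine Function}\label{AppA}

The function $S_3(z)$ is entire, with zeros at $-\Lambda$ and $s_1+\Lambda$, of which those at $0$ and $s_1$ are simple. It obeys $S_3(z)=S_3(s_1-z)$ and is invariant under a common rescaling of $z$ and the $\omega_k$. Let
\begin{equation}\label{Bpoly}
B(z)=\frac1{s_3}\Big[\big(z-\tfrac{s_1}2\big)^3-\tfrac14(s_1^2-2s_2)\big(z-\tfrac{s_1}2\big)\Big]
\end{equation}
be the multiple Bernoulli polynomial $B_{3,3}$, and put $H=e^{\pi iB/6}S_3$. Since $B(s_1-z)=-B(z)$,
\begin{equation}\label{reflect}
H(s_1-z)=e^{-\pi iB(z)/3}H(z)\;.
\end{equation}
For $\re\omega_k>0$ and $0<\re z<\re s_1$ one has \cite{Narukawa}
\begin{equation}\label{Hint}
\log H(z)=-\int_{\mathbb R+i0}\frac{e^{zt}}{\prod_k(e^{\omega_kt}-1)}\frac{\dd t}t\;.
\end{equation}

Let $V\subset U\cup\{0\}$ be a closed convex cone, enlarged if necessary to contain $i$ in its interior. The poles above the contour lie on the rays $(i/\omega_k)\mathbb R_+$. On a slightly wider sector $T$ containing these rays, $\re(zt)\le-c|z||t|$ for all $z\in V$. For $z$ in the strip with $\im z$ large, we fold the contour onto the boundary of $T\cap\{|t|\ge t_0\}$, with $t_0>0$ small. There $1/\prod_k(e^{\omega_kt}-1)$ is bounded, so the new integral continues $\log H$ to all large $z\in V$. It gives
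\begin{equation}
H(z)=1+O(e^{-c|z|})\;.
\end{equation}
The same holds on any translate of $V$, which eventually lies in a slightly larger cone. If no $\omega_k/\omega_l$ is real, summing residues in \eqref{Hint} gives, for $z\in U$,
\begin{equation}\label{Hseries}
H(z)=\prod_k{\rm PE}\Big[-\frac{e^{2\pi iz/\omega_k}}{(1-p_1)(1-p_2)}\Big]\;,
\end{equation}
with $p_1,p_2$ as in \eqref{dual}.

We also used two polynomial identities. The first follows directly from \eqref{Bpoly}:
\begin{equation}\label{id1}
B(\sigma)+B(\sigma+s_1)-B(\sigma+\Delta_1)-B(\sigma+\Delta_0)=6\Delta_1\Delta_0\,\sigma/s_3\;.
\end{equation}
For the second, insert $\Delta_2=\Delta_0+2\pi i$ in \eqref{alphabeta} to get
\begin{equation}
24s_3(\alpha+\beta-\alpha_0-\beta_0)=-2\pi i\,\Delta_0(2\Delta_1^2-s_1\Delta_1+s_2)+4\pi^2(s_2-\Delta_1\Delta_0)\;.
\end{equation}
As $B(\Delta_1)-B(s_1)=-\Delta_0(2\Delta_1^2-s_1\Delta_1+s_2)/(2s_3)$, this is
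\begin{equation}\label{id2}
\alpha+\beta=\alpha_0+\beta_0+b+\frac{\pi i}6\big[B(\Delta_1)-B(s_1)\big]\;.
\end{equation}

\section{Bounds on the Instanton Coefficients}\label{AppB}

Fix $k$, and let $Z_{[n]}$ be the coefficient of $Q^n$ in \eqref{inst}. Each $W_\nu$ is a finite combination of products of these, with coefficients taken from $1/Z_1^{(k)}$, so it is enough to bound $Z_{[n]}$. In this appendix $\sigma$ is measured in units of $\omega_k$. With $d(X)=\min(1,|1-X|)$, Eq.~\eqref{phi} gives
\begin{equation}\label{phibound}
|\varphi(X)|\le\frac{K}{|x|\;d(X)\;d(X/p_1p_2)}\;.
\end{equation}
We also use $d(e^{2\pi iz})\ge c\min(1,{\rm dist}(z,\mathbb Z))$.

{\bf Coincident eigenvalues:} Individual terms of $Z_{[n]}$ have poles at $\sigma_{ij}\in\mathbb Z$, but their sum does not. Indeed, $Z_{[n]}$ is, up to a monomial, the equivariant $\chi_y$ genus of the moduli space of framed sheaves on $\mathbb P^2$. The fixed locus of the torus $(p_1,p_2)$ alone is compact, since it lies over the origin of the Uhlenbeck space \cite{NY}. Localising to this locus produces only denominators that contain a non-trivial monomial in $p_1,p_2$.

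We make this cancellation quantitative as follows. Suppose all the other denominators stay non-zero when each $\sigma_{ij}$ moves by at most $\ell<\frac14$. Replace $\sigma_{ij}$ by $\sigma_{ij}+(j-i)\zeta$. Then $Z_{[n]}$ is holomorphic for $|\zeta|\le\ell/N$. There are fewer than $N^2$ numbers $|\sigma_{ij}|/(j-i)$, so some radius in $[\ell/2N,\ell/N]$ is at distance at least $\ell/4N^3$ from all of them. On the circle of that radius,
\begin{equation}\label{separate}
|\sigma_{ij}+(j-i)\zeta|\ge\frac{\ell}{4N^3}\qquad(i\ne j)\;.
\end{equation}
By the maximum principle we may estimate $Z_{[n]}$ on this circle, term by term. The non-zero integers cause no trouble for small $\ell$, as they are at positive distance from $\pm V$.

{\bf Fixed instanton number:} In Theorems 1 and 2, \eqref{clear} allows a constant $\ell$, for which the other denominators are bounded below. In Theorem 2, \eqref{phibound} then gives $|Z_{[n]}|\le K_n|x|^{-Nn}\le e^{K_n'/\varepsilon}$.

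In Theorem 1, consider one box of $Y_i$ and the product over $j$ in \eqref{inst}. At most $M+1$ values of $j$ lie in the cluster of $i$, and each contributes at most $KN^6$ by \eqref{separate}. If $r\ge1$ links of type R separate $j$ from $i$, then $|\varphi|\le1+Ke^{-cr}$ by \eqref{phi}. There are at most $2(M+1)$ such $j$ for each $r$. The product over $j$ is therefore at most $(KN^6)^{M+1}$. There are $n$ boxes and $O(N^n)$ tuples of diagrams, so $|Z_{[n]}|\le N^{KM}$ for $N\ge2$ and $M\ge1$.

{\bf All instanton numbers:} In Theorem 3, $p_1=e^{2\pi it_1}$ and $p_2=e^{2\pi it_2}$ with $t_1,t_2$ real, and we face a small-denominator problem. Convergence of Nekrasov series in other ranges of parameters is studied in \cite{FML,LeFloch}. We need a bound that is uniform down to $\sigma_{ij}=0$, and obtain it from Siegel's observation that very small denominators are widely spaced \cite{Siegel}. Constants may now depend on $N$, but not on $n\geq1$.

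For $e\in\mathbb Z^2$, let $\|e\|$ be the distance of $e_1t_1+e_2t_2$ from $\mathbb Z$. The Diophantine hypothesis gives $\|e\|\ge c|e|^{-\mu}$ for $e\ne0$, where $|e|=|e_1|+|e_2|$. The cone $V$ is transverse to the real axis, so for $\sigma\in\pm V$ the distance of $\sigma+e_1t_1+e_2t_2$ from $\mathbb Z$ is at least $c\|e\|$. All exponents in $Z_{[n]}$ have $|e|\le2n$. We can therefore take $\ell$ to be a small multiple of $n^{-\mu}$. On the circle \eqref{separate}, a denominator containing $p_1^{e_1}p_2^{e_2}$ then obeys
\begin{equation}
d\ge c\exp(-\psi(e))\;,\qquad\psi(e)\equiv-\log\max(\|e\|,n^{-\mu})\in[0,\mu\log n]\;.
\end{equation}
This includes the case $e=0$. If two distinct points have $\psi>t$, their difference has $\|\cdot\|<2\exp(-t)$. They are thus at least $D_t=c\exp(t/\mu)$ apart.

Fix $i$ and $j$. Let $Y_i$ have row lengths $\lambda_a$ and column lengths $\lambda_a'$, and let $Y_j$ have column lengths $\tilde\lambda'_a$. For the box in row $a$ and column $a'$ of $Y_i$ we have $A=\lambda_a-a'$ and $L=\tilde\lambda'_{a'}-a$. Divide $Y_i$ into half-rows $a'\ge a$ and half-columns $a>a'$. At most $2\sqrt n$ of these are non-empty. Along each, $A$ and $L$ are both non-increasing and one is strictly decreasing, so the points $(L,A)$ are distinct and lie on a monotone lattice path. The path has length at most $\lambda_a+\tilde\lambda_a'$ for the $a$-th half-row, and at most $\lambda_a+\lambda_a'$ for the $a$-th half-column. The total length is at most $4n$.

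The two exponents attached to a box are $e=(-L,A+1)$ and $e=(-L-1,A)$. For either choice, at most $2\sqrt n+4n/D_t$ boxes have $\psi>t$. Hence
\begin{equation}
\sum_{\square\in Y_i}\psi\ \le\ \int_0^{\mu\log n}\Big(2\sqrt n+\frac{4n}{D_t}\Big)\dd t\ \le\ Kn\;.
\end{equation}
Each term of $Z_{[n]}$ has $Nn$ factors \eqref{phibound}, and there are at most $K^n$ terms. We conclude that $|Z_{[n]}|\le(K|x|^{-N})^n$. A geometric bound of this form survives inversion of the $N=1$ series and multiplication of series, at the cost of a larger $K$. This proves \eqref{geometric}.

\end{document}
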